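\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Homeo}{\mathrm{Homeo}_+(\R)}
\newcommand{\Rep}{\mathrm{Rep}}

\begin{document}

\title[Free lattice ordered groups and actions on the line]{Free lattice ordered groups and the space of actions of a group on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a countable left orderable group. We prove that every continuous, conjugation equivariant map $\mathrm{Hom}(G,\Homeo)\to\Homeo$ is a finite maximum of finite minima of word maps, and that these maps form exactly the free lattice ordered group $F(G)$. The proof rests on a description of $F(G)$, for every left orderable $G$, as the set of continuous functions $LO(G)\to G$ satisfying a monotonicity condition. This is a noncommutative counterpart of the theorem of Baker and Beynon.

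Consequently two such groups have equivariantly homeomorphic spaces of actions on the line if and only if their free lattice ordered groups are isomorphic. We show that the space of actions determines the conjugation action on $LO(G)$ up to continuous orbit equivalence, and that it determines $G$ itself, among countable left orderable groups, when $G$ is bi-orderable. It does not determine $G$ in general: two flat $3$-manifolds give a counterexample. For an ordering of a free group with dense orbit, we also identify the image of the associated faithful representation of the free lattice ordered group.
\end{abstract}

\maketitle

\section{Left orderings and actions on the line}

Throughout, $G$ is a left orderable group. We identify a left ordering $<_P$ with its positive cone $P$, so that $g<_Ph$ means $g^{-1}h\in P$. The set $LO(G)\subset 2^G$ of positive cones is compact in the product topology \cite{Sik}, and it is metrizable when $G$ is countable. The group $G$ acts on it by conjugation, and the fixed points are the bi-orderings.

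By a \emph{$G$-chain} we mean a nonempty totally ordered set with an order preserving action of $G$. An example is $(G,<_P)$ with left multiplication. A map $m$ between chains is \emph{monotone} if $u\le v$ implies $m(u)\le m(v)$. A point $u$ of a $G$-chain is \emph{free} if its stabilizer is trivial. In that case
\[ P_u=\{g\in G: gu>u\} \]
is a positive cone, $P_{hu}=hP_uh^{-1}$, and $g\mapsto gu$ is an isomorphism of $G$-chains from $(G,<_{P_u})$ onto the orbit of $u$. For other points there is a familiar substitute.

\begin{lemma}\label{lem:refine}
For every point $u$ of a $G$-chain $\Omega$ there is $R\in LO(G)$ containing $\{g: gu>u\}$. The map $g\mapsto gu$ from $(G,<_R)$ to $\Omega$ is then monotone and equivariant.
\end{lemma}
\begin{proof}
Choose any $P_0\in LO(G)$, and take $R=\{g:gu>u\}\cup\{g\in P_0:gu=u\}$.
\end{proof}

Give $\Homeo$ the topology of uniform convergence on compact sets. For countable $G$, the \emph{space of actions} is
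\[ \Rep(G)=\mathrm{Hom}(G,\Homeo)\subset \Homeo^G , \]
with the product topology. The group $\Homeo$ acts on it by conjugation. Actions are usually studied up to semiconjugacy, as in \cite{DNR} and \cite{BMRT}. Here we keep the whole space, together with the conjugation action.

\begin{definition}
A \emph{concomitant} of $G$ is a continuous map $\Phi:\Rep(G)\to\Homeo$ such that $\Phi(v\rho v^{-1})=v\Phi(\rho)v^{-1}$ for all $\rho\in\Rep(G)$ and $v\in\Homeo$.
\end{definition}

The name is borrowed from invariant theory. By Procesi's first fundamental theorem \cite{Pro}, the polynomial concomitants of a tuple of complex matrices are generated by words in the matrices and their traces. In our setting each $g\in G$ gives the concomitant $\rho\mapsto\rho(g)$, and the pointwise maximum or minimum of two concomitants is another one. Our main result, Theorem \ref{th:main}, says that finitely many such operations produce every concomitant, although nothing stronger than continuity is assumed.

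\section{Free lattice ordered groups}

An \emph{$l$-group} is a group with a lattice ordering that is invariant under multiplication on both sides, and an \emph{$l$-homomorphism} is a homomorphism preserving $\vee$ and $\wedge$. The order automorphisms of a chain form an $l$-group under the pointwise ordering.

We use the following facts from Conrad \cite{Con} about the free lattice ordered group $F(G)$. It contains $G$ as a subgroup, and every element has the form $z=\bigvee_i\bigwedge_j g_{ij}$ for finitely many $g_{ij}\in G$. Every homomorphism from $G$ to an $l$-group extends uniquely to an $l$-homomorphism on $F(G)$. In particular $F(G)$ acts on every $G$-chain by order automorphisms, according to the formula
\begin{equation}\label{eq:action}
 zu=\max_i\min_j g_{ij}u .
\end{equation}
Finally, if $\pi_P$ denotes the action on $(G,<_P)$, then the kernels of the $\pi_P$, for $P\in LO(G)$, have trivial intersection.

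Formula \eqref{eq:action} shows that $G$ and $F(G)$ have the same orbits in any $G$-chain. It also shows that a monotone $G$-equivariant map is $F(G)$-equivariant. For $z\in F(G)$ define
\[ \widehat z:LO(G)\to G,\qquad \widehat z(P)=\pi_P(z)(1). \]
We always give $G$ the discrete topology.

\begin{lemma}\label{lem:hat}
The function $\widehat z$ is continuous, and $zu=\widehat z(P_u)u$ for every free point $u$ of a $G$-chain. In particular
\begin{equation}\label{eq:hat}
 \pi_P(z)(h)=\widehat z(hPh^{-1})\,h ,
\end{equation}
so $\widehat z$ determines $z$.
\end{lemma}
\begin{proof}
The value $\widehat z(P)$ depends only on how $<_P$ orders the finitely many $g_{ij}$. The formula for $zu$ follows by applying the embedding $g\mapsto gu$ of $(G,<_{P_u})$. The last assertion follows from \eqref{eq:hat} and Conrad's theorem.
\end{proof}

Several parts of the relationship between $F(G)$ and $LO(G)$ are known. McCleary \cite{McC} matched the orderings of a free group with the minimal prime subgroups of its free $l$-group, and Colacito and Marra \cite{CM} identified $LO(G)$ with the minimal spectrum of $F(G)$ in general. Clay \cite{Clay} proved that $Q$ lies in the orbit closure of $P$ exactly when $\ker\pi_P\subset\ker\pi_Q$. These results do not say which functions are of the form $\widehat z$. For $G=\Z^n$ the elements of $F(G)$ are described by the theorem of Baker and Beynon \cite{Bak}, \cite{Bey}: they are the continuous, positively homogeneous, piecewise linear functions on $\R^n$ with integer coefficients. The next section gives a description for every $G$.

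\section{Free lattice ordered groups as functions on the space of left orderings}

\begin{definition}
A function $f:LO(G)\to G$ is \emph{order compatible} if
\[ f(P_u)u\le f(P_v)v \]
whenever $u<v$ are free points of a $G$-chain.
\end{definition}

The points $u$ and $v$ may lie in different orbits. The following lemma supplies enough chains to make use of this.

\begin{lemma}\label{lem:interleave}
Let $X$ and $Y$ be $G$-chains, and let $x,a\in X$ and $y,b\in Y$. Suppose that no $k\in G$ satisfies both $kx\ge a$ and $ky\le b$. Then the orderings of $X$ and $Y$ extend to a $G$-invariant total ordering of $X\sqcup Y$ in which $x<y$ and $b<a$.
\end{lemma}
\begin{proof}
For $u\in X$ and $v\in Y$, declare $v<u$ if there is $g\in G$ with
\[ v\le gb\quad\mbox{and}\quad ga\le u, \]
and declare $u<v$ otherwise. This rule is $G$-invariant, and the relation $v<u$ persists when $v$ is decreased in $Y$ or $u$ is increased in $X$.

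For transitivity it is enough to exclude cycles of length three. Such a cycle meets both $X$ and $Y$. It therefore has the form $v<u<u'<v$ with $u,u'\in X$, or $v<v'<u<v$ with $v,v'\in Y$. The persistence just noted rules out both.

Taking $g=1$ gives $b<a$. If $y<x$, then $y\le gb$ and $ga\le x$ for some $g$, and $k=g^{-1}$ contradicts the hypothesis. Hence $x<y$.
\end{proof}

The covering argument in the next proof is the one used for the lattice form of the Stone--Weierstrass theorem \cite{Sto}. Condition (3) parallels Madden's two-point criterion in the Pierce--Birkhoff problem \cite{Mad}, with $LO(G)$ in place of the real spectrum of a ring.

\begin{theorem}\label{th:functions}
Let $G$ be any left orderable group. For a continuous function $f:LO(G)\to G$, the following are equivalent:
\begin{enumerate}
\item $f=\widehat z$ for some $z\in F(G)$;
\item $f$ is order compatible;
\item for all $P,Q\in LO(G)$ there is $k\in G$ with $k\ge_Pf(P)$ and $k\le_Qf(Q)$.
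\end{enumerate}
Thus $z\mapsto\widehat z$ is a bijection from $F(G)$ onto the set of continuous order compatible functions.
\end{theorem}
\begin{proof}
(1) implies (2). This follows from Lemma \ref{lem:hat}, since $z$ preserves the ordering of every $G$-chain.

(2) implies (3). Suppose that (3) fails for $P$ and $Q$. Apply Lemma \ref{lem:interleave} to disjoint copies $X$ of $(G,<_P)$ and $Y$ of $(G,<_Q)$, with $x$ and $y$ the two identity elements, $a=f(P)$ and $b=f(Q)$. In the resulting chain, $x<y$ are free points with $P_x=P$ and $P_y=Q$. But $f(P_y)y=b<a=f(P_x)x$, contrary to (2).

(3) implies (1). Choose an element $k_{P,Q}$ as in (3) for each pair $P,Q$, and fix $P$. The set
\[ \{R\in LO(G): k_{P,Q}\le_R f(R)\} \]
is open, since $f$ is locally constant, and it contains $Q$. Finitely many of these sets cover $LO(G)$, say those for $Q_1,\dots,Q_r$. Put $w_P=\bigwedge_j k_{P,Q_j}$. Then $\widehat{w_P}(R)\le_Rf(R)$ for all $R$. Equality holds at $R=P$, since each $k_{P,Q_j}\ge_Pf(P)$.

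The open sets $\{R:\widehat{w_P}(R)=f(R)\}$ therefore cover $LO(G)$. If those for $P_1,\dots,P_s$ suffice, then $z=\bigvee_i w_{P_i}$ satisfies $\widehat z=f$.
\end{proof}

In general one cannot test order compatibility on one orbit at a time. Let $G=\Z^2=\langle a,b\rangle$, and put $f(R)=a$ if $b\in R$ and $f(R)=1$ otherwise. Conjugation is trivial, so $u\mapsto f(P_u)u$ is monotone on each free orbit. Now let $P$ and $Q$ be the two orderings in which $a$ is positive and $\langle b\rangle$ is convex, with $b\in P$. Condition (3) fails, as the exponent of $a$ in $k$ would have to be at least $1$ and at most $0$. For nonabelian free groups a single orbit does suffice, as we will see in Theorem \ref{th:free}.

\section{Free lattice ordered groups and the space of actions}

From now on all groups are countable. We write $\rho$ also for the extension of $\rho\in\Rep(G)$ to $F(G)$. By \eqref{eq:action}, each $z\in F(G)$ defines a concomitant $\Phi_z(\rho)=\rho(z)$. We will show that there are no others.

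Fix a concomitant $\Phi$. By equivariance, $\Phi$ assigns a well defined order automorphism $\Phi(L)$ to every $G$-chain $L$ that is order isomorphic to $\R$. This assignment commutes with isomorphisms of $G$-chains. We will use the fact that increasing homeomorphisms which converge to a homeomorphism on a dense subset of $\R$ converge to it uniformly on compact sets.

\begin{lemma}\label{lem:compare}
Let $\rho,\tau\in\Rep(G)$, let $X\subset\R$ be countable, dense and $\rho$-invariant, and let $j:X\to\R$ be strictly increasing with $j\rho(g)=\tau(g)j$ for all $g\in G$. Then for $x,a\in X$,
\[ a<\Phi(\rho)(x)\quad\mbox{implies}\quad j(a)<\Phi(\tau)(j(x)), \]
and the same holds with both inequalities reversed.
\end{lemma}
\begin{proof}
Enumerate $X$, and choose $v_n\in\Homeo$ agreeing with $j$ on the first $n$ points. For $g\in G$ and $p\in X$ we have $v_n^{-1}\tau(g)v_n(p)=\rho(g)(p)$ for all large $n$. Thus $v_n^{-1}\tau v_n\to\rho$, and so $v_n^{-1}\Phi(\tau)v_n\to\Phi(\rho)$.

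If $a<\Phi(\rho)(x)$, it follows that $v_n(a)<\Phi(\tau)(v_n(x))$ for large $n$. This is the desired inequality. The reversed case is identical.
\end{proof}

Let $\Omega$ be a countable $G$-chain. Order $\Omega\times\Q$ lexicographically, comparing first coordinates first, and let $G$ act on the first coordinate. This chain is countable and dense and has no endpoints. Its Dedekind completion $\Omega^*$, with no endpoints added, is therefore a $G$-chain order isomorphic to $\R$.

\begin{lemma}\label{lem:natural}
For every countable $G$-chain $\Omega$ there is an order automorphism $N_\Omega$ of $\Omega$ such that
\[ \Phi(\Omega^*)(\omega,q)=(N_\Omega\omega,q)\qquad(\omega\in\Omega,\ q\in\Q). \]
If $m:\Omega'\to\Omega$ is a monotone equivariant map of countable $G$-chains, then $mN_{\Omega'}=N_\Omega m$.
\end{lemma}
\begin{proof}
The maps $d(\omega,q)=(\omega,2q)$ and $t_r(\omega,q)=(\omega,q+r)$, for $r\in\Q$, extend to automorphisms of the $G$-chain $\Omega^*$. Hence they commute with $\Phi(\Omega^*)$. The convex hull of each $\{\omega\}\times\Q$ is a copy of $\R$, and $d$ fixes every point outside these hulls. So the left endpoints of the components of $\{p:d(p)>p\}$ are exactly the points $(\omega,0)$. It follows that $\Phi(\Omega^*)$ permutes these points, which defines $N_\Omega$. Commutation with $t_q$ gives the stated formula.

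Suppose first that $m$ is injective. Apply Lemma \ref{lem:compare} to the map $j(\omega,q)=(m\omega,q)$ on $\Omega'\times\Q$, with $x=(\omega,0)$ and $a=(N_{\Omega'}\omega,\pm1)$. We obtain
\[ (mN_{\Omega'}\omega,-1)<(N_\Omega m\omega,0)<(mN_{\Omega'}\omega,1), \]
so $N_\Omega m\omega=mN_{\Omega'}\omega$.

For general $m$, form the $G$-set $\Omega''=\Omega'\sqcup(\Omega\times\{-,+\})$, which maps to $\Omega$ by $m$ and by projection. Order it by first comparing images in $\Omega$, and by putting
\[ (\omega,-)<m^{-1}(\omega)<(\omega,+) \]
within each fibre, where $m^{-1}(\omega)$ keeps its ordering. This is a countable $G$-chain containing $\Omega'$ and two copies of $\Omega$. By the injective case, $N_{\Omega''}$ restricts to $N_{\Omega'}$ on the first and to $N_\Omega$ on the other two. For $\omega'\in\Omega'$, apply $N_{\Omega''}$ to $(m\omega',-)<\omega'<(m\omega',+)$. This gives
\[ (N_\Omega m\omega',-)<N_{\Omega'}\omega'<(N_\Omega m\omega',+), \]
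that is, $mN_{\Omega'}\omega'=N_\Omega m\omega'$.
\end{proof}

\begin{lemma}\label{lem:cont}
The function $f:LO(G)\to G$ defined by $f(P)=N_{(G,<_P)}(1)$ is continuous and order compatible.
\end{lemma}
\begin{proof}
Let $u<v$ be free points of a $G$-chain, and put $\Omega=Gu\cup Gv$. By Lemma \ref{lem:natural}, applied to the two orbit maps,
\[ f(P_u)u=N_\Omega u<N_\Omega v=f(P_v)v. \]
So $f$ is order compatible.

Now suppose that $P_n\to P$ in $LO(G)$. Put $L_n=(G,<_{P_n})^*$ and $L=(G,<_P)^*$. All these chains contain the same dense $G$-set $G\times\Q$. On any finite subset of it, the orderings from $L_n$ and $L$ agree for large $n$. A finite partial isomorphism between countable dense chains without endpoints extends to an isomorphism. We can therefore choose order isomorphisms $v_n:L_n\to L$ such that each point of $G\times\Q$ is fixed by $v_n$ for all large $n$.

Let $\rho$ be the action on $L$, and let $\rho_n$ be the action on $L$ transported from $L_n$ by $v_n$. For $g\in G$ and $p\in G\times\Q$ we have $\rho_n(g)(p)=\rho(g)(p)$ for large $n$. Hence $\rho_n\to\rho$, and
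\[ \Phi(\rho_n)(1,0)\longrightarrow\Phi(\rho)(1,0)=(f(P),0). \]
For large $n$ the left side equals $v_n(f(P_n),0)$ and lies between the two points $(f(P),\pm1)$, both of which are fixed by $v_n$. Thus $(f(P_n),0)$ lies between these two points in $L_n$. This forces $f(P_n)=f(P)$.
\end{proof}

\begin{theorem}\label{th:main}
Let $G$ be a countable left orderable group. For every concomitant $\Phi$ of $G$ there are finitely many $g_{ij}\in G$ such that
\[ \Phi(\rho)(x)=\max_i\min_j\rho(g_{ij})(x)\qquad\mbox{for all }\rho\in\Rep(G),\ x\in\R. \]
Moreover, $z\mapsto\Phi_z$ is an isomorphism from $F(G)$ onto the $l$-group of all concomitants of $G$.
\end{theorem}
\begin{proof}
Let $f$ be as in Lemma \ref{lem:cont}. By Theorem \ref{th:functions}, $f=\widehat z$ for some $z\in F(G)$. Given a point $u$ of a countable $G$-chain $\Omega$, choose $R$ as in Lemma \ref{lem:refine}. The orbit map $(G,<_R)\to\Omega$ commutes with $N$ and with $z$, so
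\[ N_\Omega u=f(R)u=\widehat z(R)u=zu. \]

Now let $\rho\in\Rep(G)$ and $x\in\R$. Choose a countable dense invariant set $X\subset\R$ containing $x$, and apply Lemma \ref{lem:compare} to $j:X\to X^*$, $j(p)=(p,0)$. We have just seen that $\Phi(X^*)(j(x))=j(\rho(z)(x))$. So every $a\in X$ below $\Phi(\rho)(x)$ is below $\rho(z)(x)$, and every $a\in X$ above $\Phi(\rho)(x)$ is above $\rho(z)(x)$. Since $X$ is dense, the two points coincide. Thus $\Phi=\Phi_z$.

The map $z\mapsto\Phi_z$ is an $l$-homomorphism for the pointwise operations. It is injective because, on $(G,<_P)^*$, the concomitant $\Phi_z$ sends $(1,0)$ to $(\widehat z(P),0)$.
\end{proof}

For instance, the free $l$-group of rank $n$ is the $l$-group of all continuous equivariant maps $\Homeo^n\to\Homeo$. When $n=1$ these are the maps $a\mapsto(a\vee 1)^p(a\wedge1)^q$ with $p,q\in\Z$.

\begin{corollary}\label{cor:maps}
Let $G$ and $H$ be countable left orderable groups. Every continuous equivariant map $\Psi:\Rep(G)\to\Rep(H)$ has the form $\Psi(\rho)=\rho\circ s$ for a unique $l$-homomorphism $s:F(H)\to F(G)$, and every such $s$ occurs. In particular, $\Rep(G)$ and $\Rep(H)$ are equivariantly homeomorphic if and only if $F(G)$ and $F(H)$ are isomorphic $l$-groups.
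\end{corollary}
\begin{proof}
For $h\in H$, the map $\rho\mapsto\Psi(\rho)(h)$ is a concomitant of $G$. It equals $\Phi_{s(h)}$ for a unique $s(h)\in F(G)$. Uniqueness makes $s$ a homomorphism on $H$, and we extend it to $F(H)$. Conversely, any $s$ defines a continuous equivariant map by \eqref{eq:action}. The correspondence reverses composition and preserves identity maps, which gives the last statement.
\end{proof}

\section{Recovering a group from its actions}

We say that two countable left orderable groups \emph{have the same actions} if they satisfy the equivalent conditions at the end of Corollary \ref{cor:maps}. Some orderability hypothesis is needed if the group is to be recovered, since the actions of any group on the line factor through its largest left orderable quotient.

That $F(G)$ determines the topological space $LO(G)$ is contained in \cite{CM}. We need the dynamics as well, including stabilizers, and we give a direct argument.

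\begin{theorem}\label{th:coe}
Suppose that $G$ and $H$ have the same actions. Then there are a homeomorphism $\theta:LO(G)\to LO(H)$ and a continuous map $c:G\times LO(G)\to H$ such that each $c(\cdot,P)$ is an order isomorphism from $(G,<_P)$ onto $(H,<_{\theta(P)})$, and
\begin{align}
\theta(gPg^{-1})&=c(g,P)\,\theta(P)\,c(g,P)^{-1},\label{eq:theta}\\
c(g'g,P)&=c(g',gPg^{-1})\,c(g,P).\label{eq:cocycle}
\end{align}
The inverse maps $\theta^{-1}$ and $c(\cdot,P)^{-1}$ have the same properties with $G$ and $H$ exchanged.
\end{theorem}
\begin{proof}
Identify $F(G)$ with $F(H)$. Every $G$-chain is then an $H$-chain, and conversely. By the remarks following \eqref{eq:action}, the two groups have the same orbits and the same monotone equivariant maps.

Let $P\in LO(G)$, and let $u$ be the point $1$ of $(G,<_P)$. Lemma \ref{lem:refine}, applied to $H$, gives $R\in LO(H)$ and a monotone equivariant map
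\[ m:(H,<_R)\to(G,<_P),\qquad m(h)=hu. \]
The group $G$ acts transitively on the source, and freely and transitively on the target. Hence $m$ is bijective. So $u$ is free for $H$, and $R=\{h\in H:hu>u\}$. Put $\theta(P)=R$ and $c(\cdot,P)=m^{-1}$. The same construction, starting from $H$ and $R$, returns $P$ and $m$. In particular $\theta$ is bijective.

Let $v$ be a point of any chain that is free for $G$ and has cone $P$. The embedding $g\mapsto gv$ of $(G,<_P)$ is $H$-equivariant. So $v$ is free for $H$ with cone $\theta(P)$, and $gv=c(g,P)v$. The same statements apply to the point $gv$, whose cone in $G$ is $gPg^{-1}$. Computing its cone in $H$ in two ways gives \eqref{eq:theta}, and computing $g'gv$ in two ways gives \eqref{eq:cocycle}.

Finally, regard $h\in H$ as an element of $F(G)$. Then $h\in\theta(P)$ exactly when $\widehat h(P)\in P$, which is a clopen condition on $P$. So $\theta$ is continuous, and by symmetry so is its inverse. Regarding $g\in G$ as an element of $F(H)$, we have $c(g,P)=\widehat g(\theta(P))$. So $c$ is continuous too.
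\end{proof}

In particular, whether $LO(G)$ has a dense orbit or an isolated point depends only on the space of actions.

\begin{corollary}\label{cor:rigid}
Suppose that $G$ and $H$ have the same actions.
\begin{enumerate}
\item If $G$ is bi-orderable, then $H\cong G$.
\item If $LO(G)$ has an orbit of finite size $k$, then $G$ and $H$ have isomorphic subgroups of index $k$.
\item If $G$ is finitely generated, then so is $H$, and the two groups are bi-Lipschitz equivalent.
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:theta}, $\theta$ maps the orbit of $P$ onto that of $\theta(P)$, and the bijection $c(\cdot,P)$ maps the stabilizer of $P$ onto that of $\theta(P)$. By \eqref{eq:cocycle}, it is a homomorphism on this stabilizer. This proves (2), and (1) is the case $k=1$.

For (3), let $S$ be a finite symmetric generating set of $G$. The set $c(S\times LO(G))$ is finite by compactness. By \eqref{eq:cocycle} and the surjectivity of $c(\cdot,P)$, it generates $H$, and $c(\cdot,P)$ is Lipschitz for the right invariant word metrics. By symmetry its inverse is Lipschitz.
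\end{proof}

The argument for (3) is the usual passage from continuous orbit equivalence to quasi-isometry; compare \cite{MST}. Part (1) applies to free groups, orientable surface groups, right-angled Artin groups, pure braid groups, countable torsion free nilpotent groups and Thompson's group $F$.

\section{Examples}

\subsection{Free groups}
Let $F_n$ be free on $a_1,\dots,a_n$, where $n\ge2$. Kopytov \cite{Kop} and McCleary \cite{McC} constructed orderings $P$ for which $\pi_P$ is faithful, and Clay \cite{Clay} showed that $\pi_P$ is faithful precisely when the orbit of $P$ is dense. We can now determine the image of such a representation.

Call a map $T:F_n\to F_n$ \emph{$P$-local} if there is a finite set $S\subset F_n$ such that $T(h)h^{-1}$ depends only on
\[ \{s\in S: sh>_Ph\}=S\cap hPh^{-1}. \]
The proof below extends a finite piece of an action, following Holland and McCleary \cite{HM}. It obtains dense orbits on the line from incommensurable translations, a device also used in \cite{ABR}.

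\begin{theorem}\label{th:free}
If $P\in LO(F_n)$ has a dense orbit, then $\pi_P(F(F_n))$ is the set of all monotone $P$-local maps from $(F_n,<_P)$ to itself. In particular, every such map is bijective.
\end{theorem}
\begin{proof}
Each $\pi_P(z)$ is $P$-local by \eqref{eq:hat}. Conversely, let $T$ be monotone and $P$-local, with finite set $S$. By density, every $R\in LO(F_n)$ agrees on $S$ with a conjugate of $P$. Hence there is a continuous $f:LO(F_n)\to F_n$ with $T=T_P$, where we write
\[ T_R(h)=f(hRh^{-1})h. \]
The set of $R$ for which $T_R$ is monotone on $(F_n,<_R)$ is closed. It is also conjugation invariant, since $g\mapsto gh$ is an isomorphism from $(F_n,<_{hRh^{-1}})$ to $(F_n,<_R)$ that intertwines $T_{hRh^{-1}}$ and $T_R$. So every $T_R$ is monotone.

By Theorem \ref{th:functions}, it remains to show that $f$ is order compatible. Suppose that $u<v$ are free points of a chain with $g_2v<g_1u$, where $g_1=f(P_u)$ and $g_2=f(P_v)$. Choose a ball $B\subset F_n$ about the identity that contains $g_1$ and $g_2$. Take it so large that $f(R)=g_1$ whenever $R$ agrees with $P_u$ on $B$, and $f(R)=g_2$ whenever $R$ agrees with $P_v$ on $B$. Identify the finite chain $D=Bu\cup Bv$ with a subset of $\R$. Each $a_i$ gives an increasing partial map of $D$ without fixed points.

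We extend these partial maps to piecewise linear homeomorphisms. First extend $a_1$ to all of $D$, one point at a time, without creating a fixed point. Then interpolate so that $a_1$ has finitely many fixed points and equals $t\mapsto t+1$ near $+\infty$. These fixed points lie outside $D$. So we can extend $a_2$ to move all of them and to equal $t\mapsto t+\sqrt2$ near $+\infty$. Extend the remaining generators arbitrarily. In the resulting action on $\R$, the points $wu$ and $wv$, for $w\in B$, are unchanged.

There is no global fixed point, so every orbit is unbounded above. Because of the two translations, there is a half-line $[M,\infty)$ contained in every orbit closure. Every orbit meets this half-line, so every orbit is dense in $\R$. Choose $h\in F_n$ with $hu$ so close to $v$ that $u<hu$, that $g_2hu<g_1u$, and that $whu-hu$ has the same sign as $wv-v$ for each $w\in B\setminus\{1\}$.

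Let $R$ be given by Lemma \ref{lem:refine} for the point $u$ of the new action. Then $R$ agrees with $P_u$ on $B$, and $hRh^{-1}$ agrees with $P_v$ on $B$. Thus $1<_Rh$, whereas
\[ T_R(h)=g_2h<_Rg_1=T_R(1). \]
This contradicts the monotonicity of $T_R$.
\end{proof}

Free groups can also be recognized by a lifting property of their spaces of actions. A surjection $p:F_n\to G$ identifies $\Rep(G)$ with the set of tuples in $\Homeo^n$ that satisfy the relations of $G$.

\begin{proposition}
Let $p:F_n\to G$ be a surjection onto a left orderable group. There is a continuous equivariant retraction of $\Homeo^n$ onto $\Rep(G)$ if and only if $G$ is free.
\end{proposition}
\begin{proof}
If $G$ is free, a section of $p$ gives a retraction. Conversely, by Corollary \ref{cor:maps}, a retraction gives a homomorphism $s:G\to F(F_n)$ with $\bar p(s(g))=g$, where $\bar p:F(F_n)\to F(G)$ extends $p$. The group $F(F_n)$ is bi-orderable by a theorem of Kopytov (see the comment on Problem 1.5 in \cite{BGKM}). So $G$ has a bi-ordering $P$.

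Take a bi-ordering $Q_0$ of $F_n$, and put $Q=p^{-1}(P)\cup(Q_0\cap\ker p)$. This is a bi-ordering, so $z\mapsto\widehat z(Q)$ is a homomorphism $F(F_n)\to F_n$ by \eqref{eq:hat}. The map $p:(F_n,<_Q)\to(G,<_P)$ is monotone and $F_n$-equivariant, so $p(\widehat z(Q))=\widehat{\bar p(z)}(P)$. Therefore $g\mapsto\widehat{s(g)}(Q)$ is a section of $p$. Hence $G$ embeds in $F_n$ and is free.
\end{proof}

\subsection{Groups that fibre over the integers}
The next result covers mapping tori of automorphisms of finitely generated free groups and of orientable surface groups, whether or not the automorphism preserves a bi-ordering.

\begin{proposition}
Let $\varphi:G\to\Z$ be a surjection whose kernel $K$ is finitely generated and bi-orderable. If $H$ has the same actions as $G$, then there are a surjection $\psi:H\to\Z$ and an integer $k\ge1$ with $\varphi^{-1}(k\Z)\cong\psi^{-1}(k\Z)$.
\end{proposition}
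\begin{proof}
Identify $F(G)$ with $F(H)$. Extend $\varphi$ to an $l$-homomorphism $F(G)\to\Z$, and let $\psi$ be its restriction to $H$. Let $P$ be the union of $\{g:\varphi(g)>0\}$ and the cone of a bi-ordering of $K$. Choose $t$ with $\varphi(t)=1$, and put $P_i=t^iPt^{-i}$. Each $P_i$ is fixed by $K$.

The map $\varphi:(G,<_{P_i})\to\Z$ is monotone and $G$-equivariant, hence $H$-equivariant. So $\psi(c(g,P_i))=\varphi(g)$, where $c$ is as in Theorem \ref{th:coe}. It follows that $\psi$ is onto, and that $c(\cdot,P_i)$ restricts to an isomorphism $\alpha_i:K\to\ker\psi$.

Each function $c(g,\cdot)$ has finite image and $K$ is finitely generated, so there are only finitely many distinct $\alpha_i$. Choose $i$ and $k\ge1$ with $\alpha_i=\alpha_{i+k}$, and put $s=c(t^k,P_i)$. For $g\in K$, applying \eqref{eq:cocycle} to $t^kg=(t^kgt^{-k})t^k$ gives
\[ s\,\alpha_i(g)=\alpha_i(t^kgt^{-k})\,s. \]
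Since $\psi(s)=k$, the map $\alpha_i$ extends by $t^k\mapsto s$ to the required isomorphism.
\end{proof}

\subsection{Two flat $3$-manifolds}
Bi-orderability cannot be dropped from Corollary \ref{cor:rigid}(1). For $k\in\Z$ let
\[ G_k=\langle x,y,z\mid yxy^{-1}=x^{-1},\ zxz^{-1}=x,\ zyz^{-1}=x^ky^{-1}\rangle. \]
This is a semidirect product of the Klein bottle group $\langle x,y\rangle$ with $\Z$. It is torsion free and contains $\langle x,y^2,z^2\rangle\cong\Z^3$ with index four, so it is the fundamental group of a closed flat $3$-manifold. The abelianizations of $G_0$ and $G_1$ are $\Z\oplus(\Z/2)^2$ and $\Z\oplus\Z/4$, so these two groups are not isomorphic.

The normal series $1<\langle x\rangle<\langle x,y\rangle<G_k$ has infinite cyclic factors, and each of the upper two factors inverts the one below it. By Tararin's theorem \cite[Theorem 5.2.1]{KM}, the only left orderings of $G_k$ are the eight that are lexicographic for this series.

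\begin{theorem}
The groups $G_0$ and $G_1$ have the same actions.
\end{theorem}
\begin{proof}
In $F(G_k)$, put
\[ e=\bigl(x\wedge(y\vee1)\bigr)\vee(y^{-1}\wedge1). \]
The subgroup $\langle x\rangle$ is convex in every ordering. Hence $\widehat e(P)=x$ if $y\in P$, and $\widehat e(P)=1$ otherwise. So on $(G_k,<_P)$, the element $e$ acts as $x$ on the set $\{h:yh>_Ph\}$ and acts trivially on its complement. Both $x$ and $y$ preserve this set, while $z$ exchanges it with its complement. As this holds for every $P$, we have in $F(G_k)$
\[ ex=xe,\qquad yey^{-1}=e^{-1},\qquad zez^{-1}=xe^{-1}. \]

For $\varepsilon=\pm1$, put $y'=e^\varepsilon y$ and $z'=e^\varepsilon z$. Then $y'$ inverts $x$, the element $z'$ commutes with $x$, and
\[ z'y'z'^{-1}=e^\varepsilon\,(x^\varepsilon e^{-\varepsilon})\,(x^ky^{-1})\,e^{-\varepsilon}=x^{k+\varepsilon}y'^{-1}. \]
Thus $(x,y,z)\mapsto(x,y',z')$ defines an $l$-homomorphism $F(G_{k+\varepsilon})\to F(G_k)$.

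This homomorphism sends $e$ to $e$. Indeed, under every $\pi_P$ the elements $y'$ and $y'^{-1}$ send $1$ into $y\langle x\rangle$ and $y^{-1}\langle x\rangle$ respectively. So the computation of $\widehat e(P)$ is unchanged when $y$ is replaced by $y'$.

It follows that the two composites of the resulting maps $F(G_1)\to F(G_0)$ and $F(G_0)\to F(G_1)$ fix $x$, $y$ and $z$. The maps are therefore mutually inverse, and $F(G_0)\cong F(G_1)$.
\end{proof}

Thus the space of actions on the line does not even determine the abelianization of a left orderable group. The groups $G_0$ and $G_1$ are commensurable, as Corollary \ref{cor:rigid}(2) requires. We have not been able to decide whether finitely generated groups with the same actions must always be commensurable. Nor do our results characterize the groups for which $LO(G)$ has a dense orbit.

\end{document}
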